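\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\M}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Resonance of nilpotent groups by a dimension count]{%
Partial formality and resonance of nilpotent groups, by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of M\u acinic's theorem that a finitely generated,
$s$-formal nilpotent group has no nonzero resonance in degrees at most $s$.
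The proof applies the rank--nullity formula to two subspaces of the minimal
model. A second dimension count yields her criterion for partial formality in
terms of generators of the cohomology ring. Neither argument uses bigraded
models, twisted cohomology or germs of jump loci.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

Formality of a space means that its minimal model can be recovered from its
cohomology ring. Compact K\"ahler manifolds have this property, by
Deligne--Griffiths--Morgan--Sullivan \cite{DGMS}, whereas a nilmanifold has it
only when it is a torus, by Hasegawa \cite{Has}. For nilpotent groups one
therefore asks up to which degree formality holds. This is measured by the
notion of $k$-\textit{formality} studied by M\u acinic in \cite{Mac} (see
Definition \ref{def:formal}).

The three theorems below are hers, and keep the numbers they have in
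\cite{Mac}. Coefficients are taken in an arbitrary field $\kk$ of
characteristic zero. The first theorem is a general fact about spaces. Its
original proof is already immediate, and we recall it in Section
\ref{sect:models} only for completeness.

\begin{theorem}
\label{thm:homotopy}
Let $k\ge 2$. If a connected space $X$ is $k$-formal and the group $\pi_1(X)$
is not, then at least one of $\pi_2(X),\dots,\pi_k(X)$ is nontrivial.
\end{theorem}

Our purpose is to simplify the proofs of the two results on nilpotent groups.
One of them concerns the generators of the cohomology ring.

\begin{theorem}
\label{thm:generators}
The following hold for every finitely generated nilpotent group $G$.
\begin{enumerate}
\item \label{direct}
When $G$ is $k$-formal, the subalgebra of $H^*(G)$ generated by $H^1(G)$
contains $H^{\le k+1}(G)$.
\item \label{converse}
When $G$ is $2$-step nilpotent and this subalgebra contains $H^{\le k+1}(G)$,
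the group $G$ is $k$-formal.
\end{enumerate}
\end{theorem}

The case $k=1$ goes back to \cite{ABC} and \cite{CT}. In \cite{Mac}, Part
\eqref{direct} is derived from a characterization of $k$-formality which rests
on the bigraded models of Halperin--Stasheff \cite{HS}. In Section
\ref{sect:generators} both parts follow from the fact that a linear map between
vector spaces of the same finite dimension is injective exactly when it is
surjective.

The main theorem concerns the \textit{resonance varieties} (see Definition
\ref{def:res}).

\begin{theorem}
\label{thm:resonance}
If a finitely generated nilpotent group $G$ is $s$-formal, then
$\RR^q_1(G)\subseteq\{0\}$ for all $q\le s$.
\end{theorem}

For $s=1$ this is due to Carlson--Toledo \cite[Lemma 2.4]{CT}. We know of two
approaches to the general case. The original one \cite[Lemma 4.2]{Mac} works in
the bigraded model of $H^*(G)$. From a nonzero resonant class $[\omega]$ it
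builds an infinite sequence with $d\alpha_{i+1}=\omega\alpha_i$. A second,
descending induction shows that no term vanishes, and the extra grading makes
the terms linearly independent.

The other approach combines a vanishing theorem for twisted cohomology with a
comparison of jump loci. Thus Suciu \cite[Theorems 12.17 and 19.22]{Su} starts
from the acyclicity of the minimal model under the twisted differentials
$d+\omega$, $\omega\ne0$, a fact going back to Dixmier \cite{Di}, and transfers
it to the cohomology ring. Over $\mathbb C$ one may also combine the triviality
of the characteristic varieties of $G$ \cite{MP} with the theorem of
Dimca--Papadima \cite{DP} on germs of jump loci.

The proof in Section \ref{sect:resonance} needs no auxiliary model, induction,
deformation parameter or comparison theorem. It compares the ranks of two maps,
the differential and the multiplication by $\omega$, on two explicit subspaces.
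Two of its ingredients come from M\u acinic's argument: the equation
$dy=\omega x$, and the exactness of multiplication by $\omega$ in a free
algebra. Choosing $y$ in the kernel of the formality map is the usual device for
showing that Massey products vanish on a formal space; compare \cite{DGMS}. Our
contribution is the count \eqref{eq:count}, which replaces the rest of her
argument.

Section \ref{sect:heisenberg} recalls why the range $q\le s$ cannot be enlarged.

\section{Partial minimal models and nilpotent groups}
\label{sect:models}

All differential graded algebras (D.G.A.'s) are non-negatively graded and
graded-commutative. Spaces have the homotopy type of connected CW-complexes, and
a group $G$ stands for the space $K(G,1)$. We take $k,s\ge1$, since Theorems
\ref{thm:generators} and \ref{thm:resonance} are trivial for $k=s=0$.

Call a D.G.A. map a $k$-\textit{quasi-isomorphism} if the map it induces in
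cohomology is bijective in degrees $\le k$ and injective in degree $k+1$. By
Sullivan's theory \cite{S}, a D.G.A. $A$ with $H^0(A)=\kk$ receives a
$k$-quasi-isomorphism from a minimal algebra $\M_k(A)$ generated in degrees
$\le k$, and this $k$-\textit{minimal model} is unique up to isomorphism. For a
space $X$ we write $\M_k(X)$ for the $k$-minimal model of its algebra
$\Omega^*(X)$ of polynomial forms.

\begin{definition}[\cite{Mac}]
\label{def:formal}
A space $X$ is $k$-\textit{formal} if there is a $k$-quasi-isomorphism
$\M_k(X)\to (H^*(X),0)$, or equivalently if $\M_k(X)\cong\M_k(H^*(X),0)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}, following \cite{Mac}]
Suppose that $\pi_i(X)=0$ for $2\le i\le k$. Then a space $Y=K(\pi_1(X),1)$ is
obtained from $X$ by attaching cells of dimension $\ge k+2$. Hence the
restriction maps $\Omega^*(Y)\to\Omega^*(X)$ and $(H^*(Y),0)\to(H^*(X),0)$ are
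$k$-quasi-isomorphisms. Such maps are closed under composition, so
$\M_k(Y)\cong\M_k(X)$ and $\M_k(H^*(Y),0)\cong\M_k(H^*(X),0)$. Since $X$ is
$k$-formal, so is $Y$, a contradiction.
\end{proof}

The other two theorems use a single outside fact, the classical description of
the minimal model of a finitely generated nilpotent group $G$ (see \cite{N},
\cite{S}, \cite{Has}). This model is
\begin{equation}
\label{eq:model}
\M=(\wedge V,d),\qquad V=\g^*,\qquad dv(\xi,\eta)=-v([\xi,\eta]),
\end{equation}
where $V$ lies in degree $1$ and $\g$ is the Malcev Lie algebra of $G$ over
$\kk$. The Lie algebra $\g$ is finite dimensional, and nilpotent of class at
most that of $G$. Torsion plays no role, because the torsion subgroup of $G$ is
finite.

In particular $\M$ is finite dimensional, $H^*(\M)=H^*(G)$, and $\M_k(G)=\M$
for every $k\ge1$. So $G$ is $k$-formal precisely when there is a
$k$-quasi-isomorphism
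\[
\phi\colon(\M,d)\longrightarrow(H^*(G),0).
\]

\section{Partial formality and generators of cohomology}
\label{sect:generators}

Let $G$ and $\M$ be as in \eqref{eq:model}, and let $E^*\subseteq H^*(G)$ be the
subalgebra generated by $H^1(G)$.

\begin{lemma}
\label{lem:image}
Let $\phi\colon\M\to(H^*(G),0)$ be a D.G.A. map such that $H^1(\phi)$ is onto.
Then $\phi$ is a $k$-quasi-isomorphism if and only if $E^j=H^j(G)$ for all
$j\le k+1$.
\end{lemma}

\begin{proof}
The image of $H^*(\phi)$ is a subalgebra containing $H^1(G)$, so it contains
$E^*$. It also lies in $\phi(\M)$, and $\phi(\M)\subseteq E^*$ because $\M$ is
generated in degree $1$. Thus $H^j(\phi)$ has image $E^j$. Its source and target
have the same finite dimension, so its injectivity and its bijectivity are both
equivalent to $E^j=H^j(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
\eqref{direct} Apply Lemma \ref{lem:image} to a $k$-quasi-isomorphism $\phi$.

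\eqref{converse} By Lemma \ref{lem:image}, we only need a D.G.A. map $\phi$ with
$H^1(\phi)$ onto. We take the one used in \cite{Mac}. Put
$C=\Ker(d|_V)=(\g/[\g,\g])^*$. Since $[\g,\g]$ is central, \eqref{eq:model}
gives $dV\subseteq\wedge^2C$. Let $\phi$ be the algebra map which sends each
$c\in C$ to $[c]$ and kills a complement of $C$ in $V$. It sends every element
of $\wedge C$ to its cohomology class. Hence $\phi(dv)=[dv]=0$ for $v\in V$, so
$\phi$ is a D.G.A. map, and $H^1(\phi)$ is the identity.
\end{proof}

A $1$-formal group also admits a map $\phi$ with $H^1(\phi)$ onto. Lemma
\ref{lem:image} therefore gives a criterion in every nilpotency class.

\begin{corollary}
A finitely generated nilpotent group $G$ is $k$-formal if and only if it is
$1$-formal and $E^j=H^j(G)$ for all $j\le k+1$.
\end{corollary}

\section{Partial formality and vanishing of resonance}
\label{sect:resonance}

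For an element $a$ of degree $1$ in a graded-commutative algebra, let $\mu_a$
denote left multiplication by $a$. It is a differential, since $a^2=0$.

\begin{definition}
\label{def:res}
The resonance variety of a graded-commutative algebra $H^*$ in degree $q$ is
\[
\RR^q_1(H^*)=\{a\in H^1\mid H^q(H^*,\mu_a)\ne0\}.
\]
For a group $G$, put $\RR^q_1(G)=\RR^q_1(H^*(G))$.
\end{definition}

The next lemma says that exactness of $\mu_\omega$ passes from a finite
dimensional formal D.G.A. to its cohomology.

\begin{lemma}
\label{lem:count}
Let $\phi\colon(A^*,d)\to(H^*,0)$ be a D.G.A. map, let $\omega\in A^1$ be a
cocycle, and put $a=\phi(\omega)$. Suppose that, for some $q\ge0$,
\begin{enumerate}
\item[(a)] $A^q$ is finite dimensional;
\item[(b)] $H^q(\phi)$ is surjective and $H^{q+1}(\phi)$ is injective;
\item[(c)] the kernel of $\mu_\omega$ on $A^q$ is $\omega A^{q-1}$.
\end{enumerate}
Then $H^q(H^*,\mu_a)=0$.
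\end{lemma}

\begin{proof}
Consider the following subspaces of $A^q$:
\[
N=\omega A^{q-1}+dA^{q-1},\qquad
W=\{x\in A^q\mid \omega x\text{ is exact}\}.
\]
From $\omega^2=0$, $d^2=0$ and $d(\omega u)=-\omega\,du$ we get
\begin{equation}
\label{eq:N}
\omega N=\omega\, dA^{q-1}=dN.
\end{equation}
In particular $N\subseteq W$. We claim that
\begin{equation}
\label{eq:W}
\omega W\subseteq dW.
\end{equation}
Indeed, let $x\in W$ and write $\omega x=dy$. Since $H^q(\phi)$ is surjective,
we may subtract a cocycle from $y$ and assume $\phi(y)=0$. Then
$\phi(\omega y)=0$ and $d(\omega y)=-\omega^2x=0$. Since $H^{q+1}(\phi)$ is
injective, $\omega y$ is exact. Thus $y\in W$, which proves \eqref{eq:W}.

By (c), the restrictions of $\mu_\omega$ to $W$ and to $N$ have the same kernel
$\omega A^{q-1}$. The rank--nullity formula, used on $W$ with \eqref{eq:W} and
on $N$ with \eqref{eq:N}, now gives
\begin{equation}
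\label{eq:count}
\begin{split}
\dim\Ker(d|_W)&\le\dim\Ker(\mu_\omega|_W)\\
&=\dim\Ker(\mu_\omega|_N)=\dim\Ker(d|_N).
\end{split}
\end{equation}
As $N\subseteq W$, it follows that every cocycle of $W$ lies in $N$.

Finally, let $h\in H^q$ satisfy $ah=0$. By (b), $h=\phi(x)$ for a cocycle $x$,
and the cocycle $\omega x$ is exact, because $\phi(\omega x)=ah=0$. So $x$ is a
cocycle of $W$. Therefore $x=\omega u+dv$ with $u,v\in A^{q-1}$, and
$h=a\,\phi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resonance}]
Let $\phi\colon\M\to(H^*(G),0)$ be an $s$-quasi-isomorphism, let $q\le s$, and
let $0\ne a\in H^1(G)$. Write $a=\phi(\omega)$, where $\omega\in V$ is a nonzero
cocycle. Conditions (a) and (b) of Lemma \ref{lem:count} hold for $A=\M$. So
does (c): write $V=\kk\omega\oplus V'$, so that
$\M=\wedge V'\oplus\omega\cdot\wedge V'$, and note that $\mu_\omega$ is
injective on the first summand and zero on the second. Hence
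$a\notin\RR^q_1(G)$.
\end{proof}

\begin{remark}
\label{rem:general}
The verification of (c) is valid in any free graded-commutative algebra, and
nilpotency served only to identify the minimal model and to ensure (a). The same
proof thus shows that $\RR^q_1(H^*(X))\subseteq\{0\}$ whenever $X$ is
$s$-formal, $q\le s$ and $\dim\M_s(X)^q<\infty$. Applied to the minimal model
$A$ of a connected algebra $(H^*,0)$, it shows that nonzero resonance in degree
$q$ forces $\dim A^q=\infty$. This recovers \cite[Lemma 4.2]{Mac} in full.
\end{remark}

\section{Heisenberg groups}
\label{sect:heisenberg}

The following example, taken from \cite[Section 5]{Mac}, shows that Theorem
\ref{thm:resonance} is sharp for every $s\ge1$.

\begin{example}
Let $n=s+1$. The Heisenberg group $\mathcal H_n$ is $2$-step nilpotent, with
minimal model $\M=\wedge(x_1,y_1,\dots,x_n,y_n,z)$, where $dx_i=dy_i=0$ and
$dz=\sigma=\sum_i x_iy_i$. An element $\alpha+z\beta$, with
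$\alpha,\beta\in\wedge(x_i,y_i)$, is a cocycle exactly when $\sigma\beta=0$.
Multiplication by $\sigma$ is injective on $\wedge^{\le n-1}(x_i,y_i)$, by the
linear Lefschetz theorem \cite{We}. So all cocycles of degree $\le n$ lie in
$\wedge(x_i,y_i)$, and $\mathcal H_n$ is $s$-formal by Theorem
\ref{thm:generators}\eqref{converse}.

On the other hand, $x_1\cdot y_1\cdots y_n=d(zy_2\cdots y_n)$. The cocycle
$y_1\cdots y_n$ does not lie in $x_1\M+d\M$, since that subspace is contained in
the ideal generated by $x_1,\dots,x_n$. Hence
$0\ne[x_1]\in\RR^{s+1}_1(\mathcal H_n)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABC}
J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick, D.~Toledo,
\emph{Fundamental groups of compact K\"ahler manifolds},
Math. Surveys Monogr. \textbf{44}, Amer. Math. Soc., 1996.

\bibitem{CT}
J.~Carlson, D.~Toledo,
\emph{Quadratic presentations and nilpotent K\"ahler groups},
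J. Geom. Anal. \textbf{5} (1995), no.~3.

\bibitem{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan,
\emph{Real homotopy theory of K\"ahler manifolds},
Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{DP}
A.~Dimca, \c{S}.~Papadima,
\emph{Nonabelian cohomology jump loci from an analytic viewpoint},
Commun. Contemp. Math. \textbf{16} (2014); arXiv:1206.3773.

\bibitem{Di}
J.~Dixmier,
\emph{Cohomologie des alg\`ebres de Lie nilpotentes},
Acta Sci. Math. (Szeged) \textbf{16} (1955), 246--250.

\bibitem{HS}
S.~Halperin, J.~Stasheff,
\emph{Obstructions to homotopy equivalences},
Adv. Math. \textbf{32} (1979), 233--279.

\bibitem{Has}
K.~Hasegawa,
\emph{Minimal models of nilmanifolds},
Proc. Amer. Math. Soc. \textbf{106} (1989), 65--71.

\bibitem{Mac}
A.~D.~M\u acinic,
\emph{Cohomology rings and formality properties of nilpotent groups},
J. Pure Appl. Algebra \textbf{214} (2010), 1818--1826; arXiv:0801.4847.
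Statement numbers refer to the arXiv version.

\bibitem{MP}
A.~D.~M\u acinic, \c{S}.~Papadima,
\emph{Characteristic varieties of nilpotent groups and applications},
Proceedings of the Sixth Congress of Romanian Mathematicians, vol.~1,
Bucharest, 2009.

\bibitem{N}
K.~Nomizu,
\emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups},
Ann. of Math. (2) \textbf{59} (1954), 531--538.

\bibitem{Su}
A.~I.~Suciu,
\emph{Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs},
preprint (2026), arXiv:2604.24986.

\bibitem{S}
D.~Sullivan,
\emph{Infinitesimal computations in topology},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem{We}
A.~Weil,
\emph{Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes},
Hermann, Paris, 1958.

\end{thebibliography}

\end{document}
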